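\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\SP}{\mathscr{P}}
\newcommand{\SI}{\mathscr{I}}
\newcommand{\SB}{\mathscr{B}}
\newcommand{\SE}{\mathscr{E}}
\newcommand{\SR}{\mathscr{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sm}{\setminus}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\OCA}{\mathrm{OCA}}
\newcommand{\Fin}{\mathtt{Fin}}
\newcommand{\Ctble}{\mathtt{Ctble}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\title[Locally trivial automorphisms]{Locally trivial automorphisms of $\SP(\lambda)/\SI_\kappa$}
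\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kappa\le\lambda$ be infinite cardinals with no strongly inaccessible cardinal in $(\kappa,\lambda]$, and let $\SI_\kappa$ consist of the sets of size less than $\kappa$. We prove in ZFC that an automorphism of $\SP(\lambda)/\SI_\kappa$ is trivial as soon as it is trivial on each set of size $\kappa$. Larson and McKenney had proved this for $\kappa=\theta^+$ and $\lambda=2^\theta$. It follows that $\SP(\lambda)/\SI_\kappa$ has a nontrivial automorphism if and only if $\SP(\kappa)/\SI_\kappa$ does. In particular, for $\lambda$ below the first inaccessible, all automorphisms of $\SP(\lambda)/\Ctble$ are trivial under $\MA_{\aleph_1}$, and all automorphisms of $\SP(\lambda)/\Fin$ are trivial under $\OCA$. We also show that adding $\lambda\geq\aleph_1$ Cohen reals produces nowhere trivial automorphisms of both algebras.
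\end{abstract}

\maketitle

\section{Introduction}

A bijection between two subsets of a cardinal $\lambda$, each omitting fewer than $\kappa$ points, induces an automorphism of $\SP(\lambda)/\SI_\kappa$, where $\SI_\kappa=[\lambda]^{<\kappa}$. The automorphisms that arise in this way are called trivial. Whether $\SP(\omega)/\Fin$ has any others is independent of ZFC, by work of Rudin \cite{Rudin} and Shelah \cite{Shelah}. Veli\v ckovi\'c \cite{V} showed that neither $\SP(\omega)/\Fin$ nor $\SP(\omega_1)/\Fin$ has any others under $\OCA+\MA_{\aleph_1}$, where $\OCA$ is Todor\v cevi\'c's Open Coloring Axiom. De Bondt, Farah and Vignati \cite{DFV} showed that $\OCA$ suffices for $\SP(\omega)/\Fin$.

For larger $\lambda$, one would like to deduce the triviality of an automorphism from its triviality on small sets. Larson and McKenney \cite[Theorem~3.4]{LM} proved that for automorphisms of $\SP(2^\theta)/\SI_{\theta^+}$ it is enough to check the sets of size $\theta^+$. They used this to show that $\MA_{\aleph_1}$ makes all automorphisms of $\SP(\RR)/\Ctble$ trivial. Kellner, Shelah and T\u anasie \cite{KST} obtained the same conclusion for $\SP(\lambda)/\SI_\kappa$ from $\MA_\lambda(\sigma\text{-centered})$, when $\kappa$ is regular and $\aleph_0<\kappa\le\lambda<2^{\aleph_0}$. Shelah and Stepr\=ans \cite{SS16} proved that, below the first inaccessible, an automorphism of $\SP(\lambda)/\Fin$ is always trivial off a set of size $2^{\aleph_0}$. Combined with \cite{LM}, this reduces its triviality to triviality on sets of size $\aleph_1$. Po\'or and Zhang \cite{PZ} have recently shown that such reductions can fail at an inaccessible cardinal.

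Our main result (Theorem~\ref{thm:main}) is that, \emph{for every infinite cardinal $\kappa$ and every $\lambda$ below the first inaccessible above $\kappa$, an automorphism of $\SP(\lambda)/\SI_\kappa$ which is trivial on all sets of size $\kappa$ is trivial}. Thus the bound $2^\theta$ of Larson and McKenney can be raised to the next inaccessible, and the successor cardinal $\theta^+$ can be replaced by any infinite cardinal, including $\aleph_0$ and singular cardinals. By \cite{PZ}, the remaining restriction on $\lambda$ cannot be removed. If the automorphism is only assumed to be densely trivial, we still obtain triviality off a set of size $\kappa$. With no assumption at all we obtain triviality off a set of size $2^\kappa$ (Theorem~\ref{thm:arbitrary}), and this bound is sharp (Theorem~\ref{thm:cohen}).

As a consequence, the $\MA_{\aleph_1}$ theorem for $\SP(\RR)/\Ctble$ and the theorems quoted above from \cite{KST} and \cite{DFV} all extend to every $\lambda$ below the first inaccessible (Corollary~\ref{cor:axioms}). We also answer Questions 1(c), 1(d) and 2(b) of \cite{LM} negatively, and Question 1(b) positively.

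\emph{One case of the main result conflicts with a published claim.} It is asserted in \cite{SS18}, and quoted in \cite{PZ}, that there can consistently be a nontrivial automorphism of $\SP(\omega_1)/\Fin$ which is trivial on every countable set. Theorem~\ref{thm:main} shows that there is no such automorphism. We have not located the faulty step in the construction of \cite{SS18}, and we use nothing from that paper. The reader who wants to check this case first will find the core of the argument in Lemmas~\ref{lem:three}, \ref{lem:key} and~\ref{lem:power}, read with $\kappa=\mu=\aleph_0$.

Section~\ref{sec:prelim} collects elementary facts about local witnesses to triviality. Section~\ref{sec:card} shows that densely trivial isomorphisms preserve cardinality, and Section~\ref{sec:dense} proves the main theorem. Section~\ref{sec:arbitrary} applies it to arbitrary automorphisms. The nowhere trivial examples are built in Section~\ref{sec:cohen}, and Section~\ref{sec:questions} lists some questions.

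\subsection{Notation}

The letters $\kappa,\lambda,\mu,\nu$ denote infinite cardinals, not assumed to be regular. ``Inaccessible'' means strongly inaccessible. The ideals $\SI_{\aleph_0}$ and $\SI_{\aleph_1}$ are denoted by $\Fin$ and $\Ctble$. As in \cite{LM}, $A\sim_\kappa B$ means that $|A\sd B|<\kappa$, and $[A]$ is the class of $A$ in the quotient under discussion. The image and preimage of $A$ under $f$ are $f''A$ and $f^{-1}(A)$. A family $\SR\subseteq\SP(X)$ \emph{separates points} if distinct points of $X$ never belong to exactly the same members of $\SR$. There is such a family of size at most $\mu$ whenever $|X|\le 2^\mu$.

\section{Preliminaries}\label{sec:prelim}

Unless otherwise stated,
\[
\pi\colon\SP(X)/\SI_\kappa\to\SP(Y)/\SI_\kappa
\]
is an isomorphism, where $|X|,|Y|\ge\kappa$, and $\pi^*\colon\SP(X)\to\SP(Y)$ is a \emph{selector} for $\pi$, meaning that $\pi([A])=[\pi^*(A)]$ for all $A$. If $A\subseteq X$ and $|A|\ge\kappa$, the \emph{restriction} of $\pi$ to $A$ is the induced isomorphism from $\SP(A)/\SI_\kappa$ to $\SP(\pi^*(A))/\SI_\kappa$.

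For $\mu\ge\kappa$, we say that $\pi$ \emph{respects} $\SI_\mu$ if $|A|<\mu$ is equivalent to $|\pi^*(A)|<\mu$ for all $A\subseteq X$. In that case $\pi^*$ is also a selector for an isomorphism
\[
\pi_\mu\colon\SP(X)/\SI_\mu\to\SP(Y)/\SI_\mu .
\]
We call $\pi$ \emph{cardinality-preserving} if $|\pi^*(A)|=|A|$ whenever $|A|\ge\kappa$. Such a $\pi$ respects $\SI_\mu$ for all $\mu\ge\kappa$.

In $\SP(X)/\SI_{\mu^+}$, any $\mu$ elements have a supremum, namely the class of the union of their representatives. Isomorphisms preserve suprema. Hence, as in \cite[Lemma~2.11]{LM}, if $\mu\geq\kappa$ and $\pi$ respects $\SI_{\mu^+}$, then
\begin{equation}\label{eq:unions}
\pi^*\Big(\bigcup_{i<\mu}A_i\Big)\sim_{\mu^+}\bigcup_{i<\mu}\pi^*(A_i)
\end{equation}
for all sets $A_i\subseteq X$ $(i<\mu)$.

\begin{definition}
We say that $\pi$ is \emph{trivial on} $A\subseteq X$ if there is a function $f$ from a subset of $Y$ into $A$ such that $\pi([B])=[f^{-1}(B)]$ for all $B\subseteq A$. Such an $f$ is called a \emph{witness}. We say that $\pi$ is \emph{trivial off} $S$ if it is trivial on $X\sm S$, and \emph{almost trivial on} $A$ if it is trivial on $A\sm S$ for some $S$ with $|S|\le\kappa$. When $A=X$ we omit the words ``on $A$''.
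\end{definition}

The sets on which $\pi$ is trivial are closed under subsets and finite unions. For the latter, note that witnesses for two disjoint sets have domains meeting in fewer than $\kappa$ points, and these points can be discarded.

\begin{remark}\label{rem:off}
Suppose that $T\subseteq Y$ and $h\colon Y\to X$ satisfy
\[
\pi^*(A)\sm T\sim_\kappa h^{-1}(A)\sm T\qquad\text{for all }A\subseteq X,
\]
and that $\pi([S])=[T]$. Then $\pi$ is trivial off $S$. A witness is the restriction of $h$ to $h^{-1}(X\sm S)\sm T$.
\end{remark}

The next fact is part of \cite[Lemma~2.2]{LM}.

\begin{lemma}\label{lem:inj}
If $\pi$ is trivial on $A$, then this has an injective witness.
\end{lemma}

\begin{proof}
Let $f$ be a witness. Since $\pi([A\sm\ran f])=0$, we have $\ran f\sim_\kappa A$. Let $F\subseteq\dom f$ contain exactly one point of each nonempty fiber of $f$. Since $[F]\le\pi([A])$, there is a $B\subseteq A$ with $f^{-1}(B)\sim_\kappa F$. Now $f$ maps $F\sm f^{-1}(B)$ onto $\ran f\sm B$, so $B\sim_\kappa A$. Therefore $[F]=\pi([B])=\pi([A])=[\dom f]$, and the restriction of $f$ to $F$ is a witness.
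\end{proof}

\begin{definition}
A \emph{chart} for $\pi$ is an injection $e\colon Z\to X$, where $Z\in[Y]^\kappa$, such that
\[
\pi^*(A)\cap Z\sim_\kappa e^{-1}(A)\qquad\text{for all }A\subseteq X.
\]
A \emph{subchart} of $e$ is a restriction of $e$ to a set of size $\kappa$.
\end{definition}

Every subchart of a chart is again a chart.

\begin{lemma}\label{lem:charts}
\leavevmode
\begin{enumerate}
\item If $\pi$ is trivial on $A\in[X]^\kappa$, then $A$ contains the range of a chart.
\item If $e$ is a chart with domain $Z$ and range $W$, then $\pi([W])=[Z]$, $\pi$ is trivial on $W$, and $e^{-1}$ is a chart for $\pi^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $f$ be an injective witness. Its domain represents $\pi([A])\ne0$, so it has size $\kappa$. For every $C\subseteq X$,
\[
\pi^*(C)\cap\dom f\sim_\kappa\pi^*(C\cap A)\sim_\kappa f^{-1}(C).
\]

For (2), the definition of a chart, applied to $W$, gives $[Z]\le\pi([W])$. Choose $C\subseteq W$ with $\pi([C])=[\pi^*(W)\sm Z]$. Then $e^{-1}(C)\sim_\kappa\emptyset$, so $[C]=0$, and $\pi([W])=[Z]$. For $B\subseteq W$ we now have $\pi^*(B)\sim_\kappa\pi^*(B)\cap Z\sim_\kappa e^{-1}(B)$. Finally, if $\pi([A])=[B]$, then $B\cap Z\sim_\kappa e^{-1}(A)$, and applying $e$ gives $e''(B\cap Z)\sim_\kappa A\cap W$.
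\end{proof}

We take the following terminology from \cite{KST}, where $|X|=\kappa$.

\begin{definition}
The isomorphism $\pi$ is \emph{densely trivial} if every member of $[X]^\kappa$ has a subset of size $\kappa$ on which $\pi$ is trivial. It is \emph{somewhere trivial} if it is trivial on some member of $[X]^\kappa$, and \emph{nowhere trivial} otherwise.
\end{definition}

By Lemma~\ref{lem:charts}, $\pi$ is densely trivial if and only if every subset of $X$ of size at least $\kappa$ contains the range of a chart. Passing to subcharts, we see that this holds if and only if every subset of $Y$ of size at least $\kappa$ contains the domain of a chart. In particular, inverses and restrictions of densely trivial isomorphisms are densely trivial.

\begin{lemma}\label{lem:glue}
Suppose that $\pi$ is densely trivial, that $\pi([S])=[T]$, and that $h\colon Y\to X$. If every chart whose domain is disjoint from $T$ agrees with $h$ at some point, then $\pi$ is trivial off $S$.
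\end{lemma}

\begin{proof}
Applying the hypothesis to subcharts, we see that each such chart agrees with $h$ at all but fewer than $\kappa$ points of its domain. Let $A\subseteq X$. If $(\pi^*(A)\sd h^{-1}(A))\sm T$ had size at least $\kappa$, it would contain the domain $Z$ of a chart $e$. This is impossible, since
\[
\pi^*(A)\cap Z\sim_\kappa e^{-1}(A)\sim_\kappa h^{-1}(A)\cap Z.
\]
So Remark~\ref{rem:off} applies.
\end{proof}

\begin{lemma}\label{lem:disjoint}
Suppose that $\pi$ is cardinality-preserving, that $\mu\ge\kappa$, and that $\SE$ is a set of charts closed under subcharts. Then either some $T\in[Y]^{\le\mu}$ meets the domain of every member of $\SE$, or $\SE$ contains $\mu^+$ charts with pairwise disjoint domains and pairwise disjoint ranges.
\end{lemma}

\begin{proof}
Assume that there is no such $T$. We choose $e_\alpha\in\SE$ by recursion on $\alpha<\mu^+$. The set $U=\bigcup_{\beta<\alpha}\ran e_\beta$ has size at most $\mu$, so some $e\in\SE$ has domain disjoint from $\pi^*(U)\cup\bigcup_{\beta<\alpha}\dom e_\beta$. As $e$ is a chart, $|e^{-1}(U)|<\kappa$. Obtain $e_\alpha$ by removing $e^{-1}(U)$ from the domain of $e$.
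\end{proof}

\section{Cardinality preservation}\label{sec:card}

The proof of the main theorem takes place in the quotients by $\SI_{\mu^+}$, so we need to know that $\pi$ respects these ideals. For general $\pi$ this runs into the Katowice Problem, which asks whether $\SP(\omega)/\Fin$ can be isomorphic to $\SP(\omega_1)/\Fin$. For densely trivial $\pi$ it follows from a diagonal argument.

\begin{lemma}\label{lem:diagonal}
Let $\rho\colon\SP(X)/\SI_\mu\to\SP(Y)/\SI_\mu$ be an isomorphism with selector $\rho^*$, where $|X|=\mu$. For every $g\colon Y\to X$ there is an $A\subseteq X$ such that
\[
\rho^*(A)\sim_{\mu^+}Y\sm g^{-1}(A).
\]
\end{lemma}

\begin{proof}
Partition $X$ into sets $X_i$ $(i<\cf\mu)$ of size less than $\mu$, and let $Y_i=g^{-1}(X_i)$. Choose $U_i\subseteq X$ with $\rho([U_i])=[Y_i]$, and put
\[
V_i=U_i\sm\Big(\bigcup_{j<i}U_j\cup\bigcup_{j\le i}X_j\Big).
\]
We have $|U_i\cap U_j|<\mu$ for $j\ne i$, and $\SI_\mu$ is closed under unions of fewer than $\cf\mu$ sets. So $\rho([V_i])=[Y_i]$. The sets $V_i$ are pairwise disjoint, and $X_i\cap V_j=\emptyset$ whenever $i\le j$.

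We choose $A_i\subseteq V_i$ by recursion on $i<\cf\mu$. Given $A_j$ for $j<i$, let $B_i=X_i\cap\bigcup_{j<i}A_j$, and take $A_i\subseteq V_i$ with
\[
\rho([A_i])=[Y_i\sm g^{-1}(B_i)].
\]
Let $A=\bigcup_iA_i$. Then $A\cap V_i=A_i$ and $A\cap X_i=B_i$ for each $i$, whence
\[
\rho^*(A)\cap Y_i\sim_\mu\rho^*(A_i)\sim_\mu Y_i\sm g^{-1}(A).
\]
The lemma follows on taking the union over $i<\cf\mu$.
\end{proof}

\begin{theorem}\label{thm:card}
Every densely trivial isomorphism is cardinality-preserving.
\end{theorem}

\begin{proof}
Suppose that $\pi$ is a counterexample. Let $\mu\ge\kappa$ be least such that $\pi$ or $\pi^{-1}$ sends the class of a set of size $\mu$ to the class of a larger set. After inverting and restricting $\pi$ as necessary, we may assume that $|X|=\mu<|Y|$. By the minimality of $\mu$, $\pi$ respects $\SI_\mu$.

By dense triviality there are charts $e_\alpha$ $(\alpha<\mu^+)$ with pairwise disjoint domains $Z_\alpha$. Let $g\colon Y\to X$ extend all of them, and let $A$ be given by Lemma~\ref{lem:diagonal} for $\pi_\mu$ and $g$. Some $Z_\alpha$ is disjoint from $\pi^*(A)\sd(Y\sm g^{-1}(A))$, since that set has size at most $\mu$. Then $\pi^*(A)\cap Z_\alpha=Z_\alpha\sm e_\alpha^{-1}(A)$, which contradicts the fact that $e_\alpha$ is a chart.
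\end{proof}

For $\kappa=\aleph_0$, the first part of the next corollary answers Question~2(b) of \cite{LM}. The second part strengthens the theorem of Chodounsk\'y, Dow, Hart and de Vries \cite{CDHV}, who obtained a nontrivial automorphism of $\SP(\omega)/\Fin$ from the same hypothesis.

\begin{corollary}
No isomorphism from $\SP(\kappa^+)/\SI_\kappa$ to $\SP(\kappa)/\SI_\kappa$ is trivial on all sets of size $\kappa$. If these algebras are isomorphic, then $\SP(\kappa)/\SI_\kappa$ has a nowhere trivial automorphism.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:card}, such an isomorphism has a nowhere trivial restriction to some set of size $\kappa$. This restriction is an isomorphism between two copies of $\SP(\kappa)/\SI_\kappa$.
\end{proof}

\section{Densely trivial automorphisms of $\SP(\lambda)/\SI_\kappa$}\label{sec:dense}

Given $\SR\subseteq\SP(X)$, say that $y\in Y$ \emph{$\SR$-matches} $x\in X$ if
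\[
y\in\pi^*(R)\iff x\in R\qquad\text{for all }R\in\SR.
\]
If $\SR$ separates points, then each $y$ matches at most one $x$, and this defines a candidate for a function inducing $\pi$. This is the idea of the proof of \cite[Theorem~3.4]{LM}. A chart makes fewer than $\kappa$ errors for each $R\in\SR$, and in that proof $\SR$ is small enough that all the errors can be discarded. Once $|\SR|\ge\kappa$, the errors may cover the whole domain of the chart. We will show that this cannot happen for many disjoint charts.

The tool is a form of the classical three-set argument of Frol\'\i k \cite{Frolik}; see \cite[\S382]{Fremlin} for the case of $\sigma$-complete algebras.

\begin{lemma}\label{lem:three}
Let $\SB$ be a Boolean algebra in which any $\mu$ elements have a supremum, let $\tau$ be an automorphism of $\SB$, and let $r_i\in\SB$ for $i<\mu$. Then there are $b_0,b_1,b_2\in\SB$ such that $b_n\wedge\tau(b_n)=0$ for each $n<3$, and $r_i\sd\tau(r_i)\le b_0\vee b_1\vee b_2$ for each $i<\mu$.
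\end{lemma}

\begin{proof}
List all the elements $r_i\sm\tau(r_i)$ and $\tau(r_i)\sm r_i$ as $d_j$ $(j<\mu)$. In either case, one of $d_j$ and $\tau(d_j)$ is below $\tau(r_i)$ and the other is disjoint from $\tau(r_i)$. So $d_j\wedge\tau(d_j)=0$. Define recursively
\[
a_j=d_j\sm\bigvee_{k<j}\big(\tau(a_k)\vee\tau^{-1}(a_k)\big).
\]
Then $a_j\wedge\tau(a_k)=0$ for all $j$ and $k$. For $k<j$ this holds by definition, for $k=j$ because $a_j\le d_j$, and for $k>j$ because $a_k\wedge\tau^{-1}(a_j)=0$.

Let $a=\bigvee_ja_j$. Since $\tau(a)=\bigvee_k\tau(a_k)$, we have $a\wedge\tau(a)=0$. Moreover $d_j\le a\vee\tau(a)\vee\tau^{-1}(a)$ for every $j$. So $a$, $\tau(a)$ and $\tau^{-1}(a)$ are as required.
\end{proof}

The following lemma is the main new step.

\begin{lemma}\label{lem:key}
Suppose that $\pi$ is cardinality-preserving, that $\mu\ge\kappa$, and that $\SR\subseteq\SP(X)$ has size at most $\mu$. Then there is a $T\in[Y]^{\le\mu}$ such that, for every chart $e$ with domain disjoint from $T$, some $y\in\dom e$ $\SR$-matches $e(y)$.
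\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:disjoint} there are charts $e_\alpha$ $(\alpha<\mu^+)$, with pairwise disjoint domains $Y_\alpha$ and pairwise disjoint ranges $X_\alpha$, such that no $y\in Y_\alpha$ $\SR$-matches $e_\alpha(y)$. We have $|X|=|Y|\ge\mu^+$. After discarding the charts of odd index and reindexing, we may assume that $X\sm\bigcup_\alpha X_\alpha$ and $Y\sm\bigcup_\alpha Y_\alpha$ both have size $|X|$. So there is a bijection $g\colon Y\to X$ extending every $e_\alpha$.

For $A\subseteq X$ let $t(A)=g''\pi^*(A)$. Then $t$ is a selector for an automorphism $\tau$ of $\SP(X)/\SI_{\mu^+}$, namely $\pi_{\mu^+}$ followed by the isomorphism induced by $g$. Since each $e_\alpha$ is a chart,
\begin{equation}\label{eq:fixed}
t(A)\cap X_\alpha\sim_\kappa A\cap X_\alpha\qquad\text{for all }A\subseteq X\text{ and }\alpha<\mu^+.
\end{equation}
On the other hand, let $x=g(y)$ with $y\in Y_\alpha$. Then $x\in t(R)$ if and only if $y\in\pi^*(R)$, and $y$ does not $\SR$-match $x$. Therefore
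\begin{equation}\label{eq:moved}
X_\alpha\subseteq\bigcup_{R\in\SR}\big(R\sd t(R)\big)\qquad\text{for all }\alpha<\mu^+.
\end{equation}

Apply Lemma~\ref{lem:three} to $\tau$ and the classes of the members of $\SR$. We obtain $B_0,B_1,B_2\subseteq X$ such that the set
\[
N=\bigcup_{n<3}\big(B_n\cap t(B_n)\big)\ \cup\bigcup_{R\in\SR}\Big(\big(R\sd t(R)\big)\sm(B_0\cup B_1\cup B_2)\Big)
\]
has size at most $\mu$. Choose $\alpha$ with $X_\alpha\cap N=\emptyset$. By \eqref{eq:moved}, $X_\alpha\subseteq B_0\cup B_1\cup B_2$, so $|B_n\cap X_\alpha|=\kappa$ for some $n<3$. But $B_n\cap X_\alpha$ is disjoint from $t(B_n)$. This contradicts \eqref{eq:fixed} for $A=B_n$.
\end{proof}

\begin{lemma}\label{lem:power}
Suppose that $\pi$ is densely trivial, that $\mu\ge\kappa$, and that $|X|\le2^\mu$. Then $\pi$ is trivial off a set of size at most $\mu$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:card}, $\pi$ is cardinality-preserving. Let $\SR\subseteq\SP(X)$ separate points and have size at most $\mu$, and let $T$ be given by Lemma~\ref{lem:key}. For $y\in Y$, let $h(y)$ be the unique point of $X$ which $y$ $\SR$-matches, if there is one, and any point of $X$ otherwise. Every chart with domain disjoint from $T$ agrees with $h$ somewhere. By Lemma~\ref{lem:glue}, $\pi$ is trivial off any $S$ with $\pi([S])=[T]$, and such an $S$ has size at most $\mu$.
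\end{proof}

To pass singular cardinals we need a variant of \cite[Lemma~3.8]{LM}.

\begin{lemma}\label{lem:union}
Suppose that $\pi$ is densely trivial, that $\mu\ge\kappa$, and that $X$ is the union of at most $\mu$ sets on each of which $\pi$ is trivial. Then $\pi$ is trivial off a set of size at most $\mu$.
\end{lemma}

\begin{proof}
Again $\pi$ is cardinality-preserving. Write $X$ as a disjoint union of possibly empty sets $X_i$ $(i<\mu)$, with $f_i$ witnessing triviality on $X_i$. Any two of the sets $\dom f_i$ meet in fewer than $\kappa$ points, and by \eqref{eq:unions} they cover all but at most $\mu$ points of $Y$. So all but at most $\mu$ points $y\in Y$ belong to $\dom f_i$ for exactly one $i$. Put $h(y)=f_i(y)$ for these points, and extend $h$ arbitrarily to a function from $Y$ to $X$. By \eqref{eq:unions}, for every $A\subseteq X$,
\begin{equation}\label{eq:h}
\pi^*(A)\sim_{\mu^+}\bigcup_{i<\mu}f_i^{-1}(A\cap X_i)\sim_{\mu^+}h^{-1}(A).
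\end{equation}

Let $\SE$ be the set of charts which agree with $h$ nowhere. If some $T\in[Y]^{\le\mu}$ meets the domain of every member of $\SE$, we are done by Lemma~\ref{lem:glue}. Otherwise, Lemma~\ref{lem:disjoint} gives $e_\alpha\in\SE$ $(\alpha<\mu^+)$ with pairwise disjoint domains $Y_\alpha$. The set
\[
U=\bigcup_{\alpha<\mu^+}\big(e_\alpha''Y_\alpha\cup h''Y_\alpha\big)
\]
has size at most $\mu^+\le2^\mu$, so some $\SR\subseteq\SP(U)$ of size at most $\mu$ separates its points. Let $T$ be given by Lemma~\ref{lem:key} for $\SR$. By \eqref{eq:h} we may enlarge $T$, keeping $|T|\le\mu$, so that every $y\in Y\sm T$ $\SR$-matches $h(y)$.

Choose $\alpha$ with $Y_\alpha\cap T=\emptyset$. Some $y\in Y_\alpha$ then $\SR$-matches both $e_\alpha(y)$ and $h(y)$. Both points lie in $U$, so they are equal. This contradicts $e_\alpha\in\SE$.
\end{proof}

We can now prove the main theorem. As in \cite{SS16}, the induction on cardinals continues until it reaches an inaccessible.

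\begin{theorem}\label{thm:main}
Let $\kappa$ be an infinite cardinal, let $\pi\colon\SP(X)/\SI_\kappa\to\SP(Y)/\SI_\kappa$ be an isomorphism, and suppose that there is no inaccessible cardinal $\nu$ with $\kappa<\nu\le|X|$.
\begin{enumerate}
\item If $\pi$ is densely trivial, then $\pi$ is trivial off a set of size at most $\kappa$.
\item If $\pi$ is trivial on every set of size $\kappa$, then $\pi$ is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (1) fails, and let $\nu$ be the least size of a set on which $\pi$ is not almost trivial. Then $\kappa<\nu\le|X|$. Restricting $\pi$ to such a set, we may assume that $|X|=\nu$. By the minimality of $\nu$, and since triviality is preserved by finite unions, $\pi$ is not trivial off any set of size less than $\nu$.

Lemma~\ref{lem:power} now shows that $2^\mu<\nu$ whenever $\kappa\le\mu<\nu$. So $\nu$ is an uncountable strong limit cardinal. As $\nu$ is not inaccessible, it is singular. Let $\mu=\kappa+\cf\nu<\nu$, and write $X=\bigcup_{i<\cf\nu}X_i$ with each $|X_i|<\nu$. For each $i$, choose $S_i$ of size at most $\kappa$ such that $\pi$ is trivial on $X_i\sm S_i$. The set $S=\bigcup_iS_i$ has size at most $\mu$, and Lemma~\ref{lem:union} applies to the restriction of $\pi$ to $X\sm S$. So $\pi$ is trivial off a set of size at most $\mu$, a contradiction.

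Under the hypothesis of (2), $\pi$ is densely trivial, and it is also trivial on the exceptional set given by (1). So it is trivial.
\end{proof}

\begin{remark}
The case $|X|=\kappa^+$ answers Question~1(c) of \cite{LM} negatively. The case $\kappa=\aleph_0$, $|X|=2^{\aleph_0}$ shows that \cite[Theorem~4.4]{LM} needs neither its hypothesis $\mathrm{CSN}(\mathbf{\Delta}^1_1)>\omega_1$ nor the assumption of cardinality preservation.
\end{remark}

\begin{remark}
Starting from an inaccessible cardinal $\lambda$, Po\'or and Zhang \cite{PZ} construct a model in which $\lambda$ is inaccessible and $\SP(\lambda)/\Fin$ has an automorphism $\pi$ with the following properties. It is trivial on all sets of size less than $\lambda$, and for each infinite $\kappa\le\lambda$, $\pi_\kappa$ is trivial on no set of size $\lambda$. So the hypothesis on inaccessibles cannot be dropped from Theorem~\ref{thm:main}.

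Question~1(e) of \cite{LM} asks for a nontrivial automorphism of some $\SP(\lambda)/\SI_{\kappa^+}$ which is trivial on all sets of size $\kappa^+$. By \cite{PZ} and Theorem~\ref{thm:main}, the existence of one is equiconsistent with the existence of an inaccessible cardinal.
\end{remark}

\section{Arbitrary automorphisms of $\SP(\lambda)/\SI_\kappa$}\label{sec:arbitrary}

Part (2) of the next theorem answers Question~1(d) of \cite{LM} negatively.

\begin{theorem}\label{thm:transfer}
Let $\kappa\le\lambda$ be infinite cardinals with no inaccessible in $(\kappa,\lambda]$.
\begin{enumerate}
\item If all automorphisms of $\SP(\kappa)/\SI_\kappa$ are somewhere trivial, then all automorphisms of $\SP(\lambda)/\SI_\kappa$ are cardinality-preserving and almost trivial.
\item All automorphisms of $\SP(\kappa)/\SI_\kappa$ are trivial if and only if all automorphisms of $\SP(\lambda)/\SI_\kappa$ are trivial.
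\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $\pi$ be an automorphism of $\SP(\lambda)/\SI_\kappa$ and let $A\in[\lambda]^\kappa$. Choose $B\subseteq\pi^*(A)$ of size $\kappa$, and $A'\subseteq A$ with $\pi([A'])=[B]$. The restriction of $\pi$ to $A'$ is an isomorphism between two copies of $\SP(\kappa)/\SI_\kappa$, so it is somewhere trivial. Thus $\pi$ is densely trivial, and Theorems~\ref{thm:card} and~\ref{thm:main} apply.

For (2), suppose that all automorphisms of $\SP(\kappa)/\SI_\kappa$ are trivial, and let $\pi$ be as before. By (1), the restriction of $\pi$ to any set of size $\kappa$ is an isomorphism between two copies of $\SP(\kappa)/\SI_\kappa$, and hence is trivial. By Theorem~\ref{thm:main}, $\pi$ is trivial. Conversely, a nontrivial automorphism of $\SP(\kappa)/\SI_\kappa$ remains nontrivial when it is extended by the identity on $\lambda\sm\kappa$.
\end{proof}

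\begin{corollary}\label{cor:axioms}
Let $\lambda$ be an uncountable cardinal such that no cardinal $\nu\le\lambda$ is inaccessible.
\begin{enumerate}
\item $\MA_{\aleph_1}$ implies that all automorphisms of $\SP(\lambda)/\Ctble$ are trivial.
\item For regular uncountable $\kappa\le\lambda$, $\MA_\kappa(\sigma\text{-centered})$ implies that all automorphisms of $\SP(\lambda)/\SI_\kappa$ are trivial.
\item $\OCA$ implies that all automorphisms of $\SP(\lambda)/\Fin$ are trivial.
\end{enumerate}
\end{corollary}

\begin{proof}
The respective hypotheses imply the triviality of all automorphisms of $\SP(\RR)/\Ctble$ \cite[Corollary~5.9]{LM}, of $\SP(\kappa)/\SI_\kappa$ \cite[Theorem~3.1]{KST}, and of $\SP(\omega)/\Fin$ \cite{DFV}. Apply Theorem~\ref{thm:transfer}(2), in the first case once to pass from $2^{\aleph_0}$ to $\aleph_1$ and once to pass from $\aleph_1$ to $\lambda$.
\end{proof}

We end this section by extending the theorem of Shelah and Stepr\=ans \cite{SS16} from $\Fin$ to every $\SI_\kappa$.

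\begin{theorem}\label{thm:arbitrary}
For every isomorphism $\pi\colon\SP(X)/\SI_\kappa\to\SP(Y)/\SI_\kappa$ there is an $S\subseteq X$ of size at most $2^\kappa$ such that $\pi$ is trivial on each member of $[X\sm S]^\kappa$. If there is no inaccessible in $(\kappa,|X|]$, then $\pi$ is trivial off $S$.
\end{theorem}

\begin{proof}
The second statement follows from the first by Theorem~\ref{thm:main}. Let $\mu=2^\kappa$, so that $\mu^\kappa=\mu$. Every nonzero element below $[A]$ lies above the class of a member of $[A]^\kappa$. Hence $|A|>\mu$ if and only if there are $\mu^+$ pairwise disjoint nonzero elements below $[A]$. It follows that $\pi$ respects $\SI_{\mu^+}$.

If the first statement fails, there are $\mu^+$ pairwise disjoint sets of size $\kappa$ on none of which $\pi$ is trivial. Restricting to their union, we may assume that $|X|=\mu^+$. We reach a contradiction by showing that $\pi$ is trivial off a set of size at most $\mu$.

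Since $|X|\le2^\mu$ and $\mu^\kappa=\mu$, there is an $\SR\subseteq\SP(X)$ of size at most $\mu$ which separates points and is closed under complements and unions of $\kappa$ sets. Let $T$ be the union of all the sets
\[
\pi^*(X\sm R)\sd(Y\sm\pi^*(R))\qquad\text{and}\qquad\pi^*\Big(\bigcup_{i<\kappa}R_i\Big)\sd\bigcup_{i<\kappa}\pi^*(R_i),
\]
where $R$ and the $R_i$ range over $\SR$. By \eqref{eq:unions}, $|T|\le\mu$. The map $R\mapsto\pi^*(R)\sm T$ from $\SR$ to $\SP(Y\sm T)$ preserves complements, and also unions and intersections of $\kappa$ sets. Let $h\colon Y\to X$ send each $y$ to the point which it $\SR$-matches, whenever there is one.

Fix $A\subseteq X$, and suppose that $N=\pi^*(A)\sm(T\cup h^{-1}(A))$ has size at least $\kappa$. Choose $A'\in[A]^\kappa$ with $\pi([A'])\le[N]$, and then $B\in[N\cap\pi^*(A')]^\kappa$. No $y\in B$ $\SR$-matches any $x\in A'$. So for each such pair there is an $R_{x,y}\in\SR$ with $x\in R_{x,y}$ and $y\notin\pi^*(R_{x,y})$. Let
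\[
R=\bigcup_{x\in A'}\bigcap_{y\in B}R_{x,y}.
\]
Then $A'\subseteq R$ and $\pi^*(R)\cap B=\emptyset$, which contradicts $[B]\le\pi([A'])$.

Thus $|N|<\kappa$. The same argument applies to $X\sm A$, so $\pi^*(A)\sm T\sim_\kappa h^{-1}(A)\sm T$. Since $\pi$ respects $\SI_{\mu^+}$, Remark~\ref{rem:off} completes the proof.
\end{proof}

\section{Nowhere trivial automorphisms}\label{sec:cohen}

Here we show that the bound $2^\kappa$ in Theorem~\ref{thm:arbitrary} cannot be lowered in ZFC, and that the conclusions drawn from $\MA_{\aleph_1}$ in \cite{LM} are not theorems of ZFC. Earlier nontrivial automorphisms of $\SP(\lambda)/\SI_\kappa$ with $\kappa$ uncountable appear in \cite{KST,KS,PZ}, in each case with $\lambda$ inaccessible.

Fix cardinals $\kappa\le\lambda$ with $\kappa$ regular and $\kappa^{<\kappa}=\kappa$. Let $\PP$ be the poset of partial functions from $\lambda$ to $2$ of size less than $\kappa$, and let $G\subseteq\PP$ be generic over $V$. Recall that $\PP$ has the $\kappa^+$-chain condition and preserves cardinals.

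\begin{lemma}\label{lem:split}
In $V[G]$, let $e$ be an injective partial function from $\lambda$ to $\lambda$, without fixed points, whose domain has size $\mu\ge\kappa$. Then there is a $D\in\SP(\lambda)\cap V$ such that $\xi\in D$ and $e(\xi)\notin D$ for $\mu$ many $\xi\in\dom e$.
\end{lemma}

\begin{proof}
If $\mu=\kappa$, then by the chain condition $e$ is added by the restriction of $\PP$ to some $\kappa$ coordinates. In that case we work with this restriction, which has size $\kappa$, in place of $\PP$.

Let $\dot e$ be a name for $e$ which is forced to have the stated properties. In $V$ we recursively choose triples $(r,\xi,\eta)$ such that $r\Vdash\dot e(\xi)=\eta$ and the pairs $\{\xi,\eta\}$ are pairwise disjoint. While fewer than $\mu$ triples have been chosen, another can be found with $r$ below any prescribed condition. We let $D$ be the set of second coordinates of the triples. It suffices to arrange that $r\in G$ for $\mu$ many triples.

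If $\mu>\kappa$, proceed in $\mu$ rounds, in each of which the chosen conditions form a maximal antichain. Each round uses at most $\kappa$ triples, so the construction can be carried out, and $G$ contains a condition from each round.

If $\mu=\kappa$, list the conditions as $q_\alpha$ $(\alpha<\kappa)$, each occurring $\kappa$ times, and choose the $\alpha$th triple with $r_\alpha\le q_\alpha$. For every $\beta<\kappa$ the set $\{r_\alpha:\alpha\ge\beta\}$ is dense. So $r_\alpha\in G$ for $\kappa$ many $\alpha$.
\end{proof}

\begin{theorem}\label{thm:cohen}
In $V[G]$ there is a cardinality-preserving automorphism $\pi$ of $\SP(\lambda)/\SI_\kappa$ such that $\pi_\mu$ is nowhere trivial for every cardinal $\mu$ with $\kappa\le\mu\le\lambda$.
\end{theorem}

\begin{proof}
For $\xi<\lambda$, let $\sigma_\xi$ be the automorphism of $\PP$ which changes the value of a condition at $\xi$, when that value is defined. The filter $G_\xi=\sigma_\xi''G$ is generic over $V$. Every subset of $\lambda$ in $V[G]$ has a name consisting of pairs $(\check\xi,p)$ with $\xi<\lambda$ and $p\in\PP$, and we use only such names. Given one, $\dot A$, let
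\[
\Phi(\dot A)=\{(\check\xi,\sigma_\xi(p)):(\check\xi,p)\in\dot A\}.
\]
Then $\Phi(\Phi(\dot A))=\dot A$, and
\begin{equation}\label{eq:flip}
\Phi(\dot A)^G=\{\xi<\lambda:\xi\in\dot A^{G_\xi}\}.
\end{equation}

Suppose that $\dot A^G=\dot B^G$, and let $p\in G$ force $\dot A=\dot B$. For $\xi\notin\dom p$ we have $p\in G_\xi$, and so $\dot A^{G_\xi}=\dot B^{G_\xi}$. Hence $\Phi(\dot A)^G\sim_\kappa\Phi(\dot B)^G$. Therefore
\[
\dot A^G\mapsto[\Phi(\dot A)^G]
\]
is a well-defined map from $\SP(\lambda)$ to $\SP(\lambda)/\SI_\kappa$ in $V[G]$. It is a Boolean homomorphism, as one sees by applying \eqref{eq:flip} to names forced to denote intersections and complements. It sends each $D\in\SP(\lambda)\cap V$ to $[D]$. All subsets of $\lambda$ of size less than $\kappa$ lie in $V$, so the map induces an endomorphism $\pi$ of $\SP(\lambda)/\SI_\kappa$. Since $\Phi$ is an involution, so is $\pi$. In particular $\pi$ is an automorphism.

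By the chain condition, each $A\subseteq\lambda$ of size at least $\kappa$ is contained in a set $D\in V$ of the same size. Then $\pi([A])\le[D]$, so $|\pi^*(A)|\le|A|$. As $\pi=\pi^{-1}$, it follows that $\pi$ is cardinality-preserving.

Let $C=\{\xi:(\bigcup G)(\xi)=1\}$. Applying \eqref{eq:flip} to the canonical name for $C$ gives $\pi([C])=[\lambda\sm C]$. Suppose now that $\pi_\mu$ is somewhere trivial. By Lemma~\ref{lem:charts} it has a chart $e\colon Z\to\lambda$, with $|Z|=\mu$. Since $Z\sm C\sim_\mu e^{-1}(C)$, the function $e$ has fewer than $\mu$ fixed points, and we may assume that it has none. But $D\cap Z\sim_\mu e^{-1}(D)$ for every $D\in\SP(\lambda)\cap V$, which contradicts Lemma~\ref{lem:split}.
\end{proof}

\begin{remark}
If $\lambda^\kappa=\lambda$ in $V$, then $2^\kappa=\lambda$ in $V[G]$, and $\pi$ is not trivial off any set of size less than $2^\kappa$. With $\kappa=\aleph_0$ we obtain nowhere trivial automorphisms of both $\SP(\RR)/\Fin$ and $\SP(\RR)/\Ctble$. This gives a positive answer to Question~1(b) of \cite{LM}. It also gives positive answers to Question~1(a) and to the case $\kappa=\aleph_1$ of Question~1(g), using neither \cite{SS18} nor the inaccessible cardinal of \cite{PZ}.
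\end{remark}

\begin{remark}
The case $\kappa=\lambda=\aleph_0$ shows that a single Cohen real, over any ground model, adds a nowhere trivial automorphism of $\SP(\omega)/\Fin$. Nontrivial automorphisms in Cohen extensions of models of CH were constructed by Shelah and Stepr\=ans \cite{SS89} for $\aleph_2$ Cohen reals. Brian and Dow \cite{BD} extended this to fewer than $\aleph_\omega$ Cohen reals, and to larger numbers under further hypotheses. Their method also yields a large number of automorphisms, an issue we do not address.
\end{remark}

\section{Open questions}\label{sec:questions}

Veli\v ckovi\'c \cite{V} proved that the Proper Forcing Axiom makes all automorphisms of $\SP(\lambda)/\Fin$ trivial, with no restriction on $\lambda$. By Theorem~\ref{thm:main} and Corollary~\ref{cor:axioms}, a counterexample to the analogous statement for $\Ctble$ would require an inaccessible cardinal.

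\begin{question}
Does the Proper Forcing Axiom imply that all automorphisms of $\SP(\lambda)/\Ctble$ are trivial, for every uncountable $\lambda$?
\end{question}

Adding $\aleph_1$ Cohen reals preserves CH. So by Theorem~\ref{thm:cohen}, CH is consistent with the existence of a nowhere trivial automorphism of $\SP(\omega_1)/\Ctble$.

\begin{question}
Does CH, or $V=L$, imply that $\SP(\omega_1)/\Ctble$ has a nontrivial automorphism?
\end{question}

\begin{thebibliography}{99}

\bibitem{BD} W. Brian and A. Dow, \emph{Nontrivial automorphisms of $\mathcal P(\omega)/\mathrm{Fin}$ in Cohen models}, arXiv:2603.07214 (2026).

\bibitem{CDHV} D. Chodounsk\'y, A. Dow, K. P. Hart and H. de Vries, \emph{The Katowice problem and autohomeomorphisms of $\omega_0^*$}, Topology Appl. 213 (2016), 230--237.

\bibitem{DFV} B. De Bondt, I. Farah and A. Vignati, \emph{Trivial isomorphisms between reduced products}, Israel J. Math., to appear; arXiv:2307.06731.

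\bibitem{Fremlin} D. H. Fremlin, \emph{Measure Theory, Volume 3: Measure Algebras}, Torres Fremlin, 2002.

\bibitem{Frolik} Z. Frol\'\i k, \emph{Fixed points of maps of extremally disconnected spaces and complete Boolean algebras}, Bull. Acad. Polon. Sci. 16 (1968), 269--275.

\bibitem{KS} J. Kellner and S. Shelah, \emph{Nowhere trivial automorphisms of $P(\lambda)/[\lambda]^{<\lambda}$, for $\lambda$ inaccessible}, arXiv:2411.11577.

\bibitem{KST} J. Kellner, S. Shelah and A. R. T\u anasie, \emph{On automorphisms of $\mathcal P(\lambda)/[\lambda]^{<\lambda}$}, J. Symb. Log. 89 (2024), no.~4; arXiv:2206.02228.

\bibitem{LM} P. Larson and P. McKenney, \emph{Automorphisms of $\SP(\lambda)/\SI_\kappa$}, Fund. Math. 233 (2016), 271--291. Numbered references are to arXiv:1506.03433.

\bibitem{PZ} M. Po\'or and J. Zhang, \emph{A non-trivially non-trivial automorphism at an inaccessible cardinal}, arXiv:2609.08061 (2026).

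\bibitem{Rudin} W. Rudin, \emph{Homogeneity problems in the theory of \v Cech compactifications}, Duke Math. J. 23 (1956), 409--419.

\bibitem{Shelah} S. Shelah, \emph{Proper Forcing}, Lecture Notes in Math. 940, Springer, 1982.

\bibitem{SS89} S. Shelah and J. Stepr\=ans, \emph{Non-trivial homeomorphisms of $\beta\mathbb N\sm\mathbb N$ without the continuum hypothesis}, Fund. Math. 132 (1989), 135--141.

\bibitem{SS16} S. Shelah and J. Stepr\=ans, \emph{When automorphisms of $\mathcal P(\kappa)/[\kappa]^{<\aleph_0}$ are trivial off a small set}, Fund. Math. 235 (2016), 167--181.

\bibitem{SS18} S. Shelah and J. Stepr\=ans, \emph{Trivial and non-trivial automorphisms of $\mathcal P(\omega_1)/[\omega_1]^{<\aleph_0}$}, Fund. Math. 243 (2018), 155--168.

\bibitem{V} B. Veli\v ckovi\'c, \emph{OCA and automorphisms of $\mathcal P(\omega)/\mathrm{fin}$}, Topology Appl. 49 (1993), 1--13.

\end{thebibliography}

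\end{document}
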